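\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper,margin=29mm,headheight=14pt,headsep=18pt]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\dd}{\mathrm d}
\newcommand{\dc}{\mathrm d^c}
\newcommand{\ddc}{\mathrm d\mathrm d^c}
\newcommand{\dbar}{\bar\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Bclass}{\mathscr B}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
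\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Rea}{Re}

\title[Balanced currents and balanced resolutions]
{Balanced currents and balanced resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a compact reduced complex space of pure dimension $n\geq2$ has a balanced resolution if and only if it carries a closed strictly positive $(n-1,n-1)$-current. Strict positivity is needed only outside a closed set of zero $(2n-2)$-dimensional Hausdorff measure, and this is sharp for every $n\geq3$. The result removes the smoothness assumption from the resolution theorem of Fu--Xia and turns that theorem into a characterization of the class $\Bclass$. The proof has two main ingredients: the Lelong numbers of a positive $\partial\dbar$-closed $(1,1)$-current vanish outside a pluripolar set, and such a current can be regularized in its Aeppli class with a loss of positivity controlled by these numbers. It follows that $\Bclass$ is stable under dominant meromorphic maps, and that a compact space with isolated singularities belongs to $\Bclass$ exactly when its regular locus is balanced.
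\end{abstract}

\maketitle
\thispagestyle{plain}

\section{Introduction}

A complex manifold of dimension $n\geq2$ is called balanced when it has a Hermitian form $\omega$ with
\[
\dd\omega^{n-1}=0.
\]
By Michelsohn~\cite{Michelsohn}, every strictly positive $(n-1,n-1)$-form is the $(n-1)$-th power of a Hermitian form, so the condition concerns $\omega^{n-1}$ alone. Fu--Meng--Xia~\cite{FMX} proposed two versions of it for a compact reduced complex space $X$. The space is \emph{balanced} if it has a smooth closed strictly positive $(n-1,n-1)$-form, and it lies in the class $\Bclass$ if one of its resolutions is balanced. Fu--Xia~\cite[Theorem~1.1]{FuXia} recently proved that the first property implies the second. They also pointed out that the converse fails for a surface of Grauert.

This leaves the problem of finding a positivity condition on $X$ itself that is equivalent to $X\in\Bclass$. We show that it suffices to replace forms by currents. A \emph{balanced current} is a closed $(n-1,n-1)$-current $R$ with $R\geq\omega_X^{n-1}$ for some Hermitian form $\omega_X$ on $X$. We write $\HH^k$ for the $k$-dimensional Hausdorff measure.

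\begin{theorem}\label{thm:main}
For a compact reduced complex space $X$ of pure dimension $n\geq2$, the following conditions are equivalent.
\begin{enumerate}
\item Every resolution of $X$ is balanced.
\item $X\in\Bclass$.
\item $X$ carries a balanced current.
\item $X$ carries a closed positive $(n-1,n-1)$-current that is strictly positive at every point outside a closed set $A$ with $\HH^{2n-2}(A)=0$.
\end{enumerate}
In particular, a compact complex manifold with a balanced current has a smooth balanced metric.
\end{theorem}

The theorem of Fu--Xia is the implication (4)$\Rightarrow$(1) in the case where the current is a smooth form and $A$ is empty. The equivalence (2)$\Leftrightarrow$(3) is the balanced counterpart of the theorem of Demailly--P\u aun~\cite{DP} that a compact manifold is in the Fujiki class if and only if it has a K\"ahler current. For smooth surfaces it is due to Lamari~\cite{Lamari}. To our knowledge it is new in dimension $n\geq3$ even when $X$ is smooth. The closest results for manifolds that we know assume regularity. Fu--Xiao~\cite[Section~3]{FuXiao} treat smooth semipositive forms that degenerate along an analytic set, and Alessandrini--Bassanelli~\cite{AB-wedge} obtain a balanced metric from a K\"ahler metric on the complement of an irreducible curve.

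The difficulty is the following. By Michelsohn's criterion, one has to show that a positive $(1,1)$-current $T$ with $[T]_A=0$ is zero. A smooth closed form can be paired with $T$, but for a current $R$ the product $T\wedge R$ is undefined. Moreover, the classes of two positive currents may have negative intersection. We show that all the negativity comes from pluripolar sets. The current $R^\circ$ obtained from $R$ by discarding its mass on such sets is still closed, and
\begin{equation}\label{eq:intro}
[T]_A\cdot[R^\circ]_{BC}\geq\int T\wedge\Gamma
\end{equation}
for every positive $\partial\dbar$-closed $(1,1)$-current $T$ and every continuous form $\Gamma$ with $0\leq\Gamma\leq R$.

Two facts about $\partial\dbar$-closed currents lie behind~\eqref{eq:intro}. The first is that the points where $T$ has positive Lelong number form a pluripolar set. On compact K\"ahler manifolds, Dinh--Nguyen--Nguy\^en~\cite{DNN} proved the stronger statement that the upper level sets are analytic. We do not prove analyticity, but our statement is local and so holds on every manifold. The second fact is a version for Aeppli classes of Demailly's regularization of closed currents~\cite{Demailly-reg}. We use kernels on the blowup of the diagonal, following the approach of Dinh--Sibony~\cite{DS} on K\"ahler manifolds. For compact surfaces, an approximation theorem for positive $\partial\dbar$-closed currents was obtained by Chiose--Toma~\cite{CT}.

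When $X$ is singular, we lift $R$ to a resolution. Inequality~\eqref{eq:intro} then forces $T$ to be an exceptional divisor, and this case is excluded by the argument of Fu--Xia.

Currents can be pushed forward and extended across points, so Theorem~\ref{thm:main} has consequences for smooth metrics.

\begin{corollary}\label{cor:maps}
Let $f:X\dashrightarrow Y$ be a dominant meromorphic map of irreducible compact reduced complex spaces of dimension at least two. If $X\in\Bclass$, then $Y\in\Bclass$. The converse holds when $\dim X=\dim Y$.
\end{corollary}

\begin{corollary}\label{cor:isolated}
Let $X$ be as in Theorem~\ref{thm:main}, and suppose that $X_{\sing}$ is contained in a finite set $F$. Then $X\in\Bclass$ if and only if the manifold $X\setminus F$ has a balanced metric.
\end{corollary}

The first assertion of Corollary~\ref{cor:maps} was known for submersions~\cite{Michelsohn} and for modifications~\cite{AB-modifications}. Corollary~\ref{cor:isolated} puts no condition on the metric near $F$; for smooth surfaces it is due to Miyaoka~\cite{Miyaoka}.

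One might hope that strict positivity on a dense Zariski open set is enough in Theorem~\ref{thm:main}, or that Corollary~\ref{cor:isolated} extends to all normal spaces with $F=X_{\sing}$. We show that both statements are false in every dimension $n\geq3$.

Section~\ref{sec:prelim} fixes notation and states the known results that we use. Section~\ref{sec:pluripolar} concerns pluripolar sets, and Section~\ref{sec:regularization} contains the regularization theorem. They are combined in Section~\ref{sec:inequality} to give~\eqref{eq:intro}. Section~\ref{sec:lifting} deals with the passage to a resolution, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. In Section~\ref{sec:consequences} we derive the two corollaries and a smoothing theorem for balanced currents. The counterexamples are in Section~\ref{sec:sharp}.

\section{Positive currents and Aeppli classes}\label{sec:prelim}

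We put $\dc=\frac{\ii}{4\pi}(\dbar-\partial)$, so that $\ddc=\frac{\ii}{2\pi}\partial\dbar$. The word \emph{closed} means $\dd$-closed.

Let $X$ be a compact reduced complex space of pure dimension $n$. Forms and currents on $X$ are defined through local embeddings, as in~\cite{King}. A current is positive if its direct images under local embeddings are positive. Sets of zero Hausdorff measure are also defined in local embeddings. We fix a Hermitian form $\omega_X$, that is, a smooth $(1,1)$-form with positive definite local extensions.

\begin{definition}
A positive $(n-1,n-1)$-current $R$ on $X$ is \emph{strictly positive at} $x\in X$ if there are a neighborhood $U$ of $x$ and a constant $c>0$ with $R\geq c\,\omega_X^{n-1}$ on $U\cap X_{\reg}$. It is a \emph{balanced current} if it is closed and strictly positive at every point.
\end{definition}

A smooth closed strictly positive form defines a balanced current by integration over $X_{\reg}$. From a current $R$ as in Theorem~\ref{thm:main}(4) we shall use only its restriction to $X_{\reg}$ and the finiteness of its mass,
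\begin{equation}\label{eq:finite}
\int_{X_{\reg}}R\wedge\omega_X<\infty.
\end{equation}

Let $M$ be a compact complex manifold of dimension $n\geq2$. The spaces $H^{1,1}_A(M,\R)$ and $H^{n-1,n-1}_{BC}(M,\R)$ can be computed with forms or with currents, are finite-dimensional, and are dual to each other~\cite{Schweitzer}. We denote the pairing by $[T]_A\cdot[R]_{BC}$. It equals $\int_MT\wedge R$ if one of the two factors is smooth. A real $(1,1)$-current $T$ has the form $\partial\overline S+\dbar S$ if and only if it annihilates all smooth closed $(n-1,n-1)$-forms. We then write $[T]_A=0$.

\begin{theorem}[Michelsohn {\cite[Theorem~4.7]{Michelsohn}}]\label{thm:michelsohn}
The manifold $M$ is balanced if and only if every positive $(1,1)$-current $T$ with $[T]_A=0$ is zero.
\end{theorem}

\begin{theorem}[Alessandrini--Bassanelli \cite{AB-currents,AB-modifications}]\label{thm:AB}
\leavevmode
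\begin{enumerate}
\item A positive $\ddc$-closed $(1,1)$-current supported on a nowhere dense analytic subset of $M$ equals $\sum_ja_j[E_j]$, where the $a_j\geq0$ are constants and the $E_j$ are the components of dimension $n-1$ of that subset.
\item A compact complex manifold bimeromorphic to a compact balanced manifold is balanced.
\end{enumerate}
\end{theorem}

\begin{proposition}[Fu--Xia {\cite[Proposition~5.1]{FuXia}}]\label{prop:FX}
Let $\mu:M\to Z$ be a projective bimeromorphic morphism onto a normal space. The Aeppli classes of the prime divisors $E\subset M$ with $\dim\mu(E)\leq n-2$ are linearly independent over $\R$.
\end{proposition}

Indeed, an Aeppli-trivial combination of these divisors has degree zero on all curves, and so it vanishes by the negativity lemma.

\begin{theorem}[Extension of closed positive currents]\label{thm:extension}
Let $Z$ be an analytic subset of a complex manifold $V$, and let $R$ be a closed positive current of bidimension $(1,1)$ on $V\setminus Z$. If $R$ has locally finite mass near $Z$, then its extension by zero is closed. The mass condition always holds when $Z$ is finite.
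\end{theorem}

The first assertion is the Skoda--El Mir theorem~\cite[III.2.3]{Demailly-book}, and the second is due to Harvey~\cite{Harvey}.

Now let $T$ be a positive $\ddc$-closed current of bidimension $(p,p)$ on an open subset of $\C^N$. Put $\beta=\ddc|z|^2$ and
\[
\nu(T,x,r)=r^{-2p}\int_{|z-x|<r}T\wedge\beta^p.
\]
By Skoda~\cite[Proposition~1]{Skoda}, this quantity is nondecreasing in $r$, and its limit $\nu(T,x)$ as $r\to0$ satisfies
\begin{equation}\label{eq:jensen}
\nu(T,x,r)-\nu(T,x)=\int_{0<|z-x|<r}T\wedge\bigl(\ddc\log|z-x|^2\bigr)^p.
\end{equation}
The \emph{Lelong number} $\nu(T,x)$ is upper semicontinuous in $x$, and it is independent of the coordinates~\cite{AB-Lelong}. By monotonicity, the mass of $T$ on a ball of radius $r$ is $O(r^{2p})$, locally uniformly. Hence $T$ has no mass on Borel sets of zero $\HH^{2p}$-measure.

\section{Lelong numbers and pluripolar sets}\label{sec:pluripolar}

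On a manifold, \emph{pluripolar} will mean locally pluripolar. We use three classical facts~\cite[Chapters~4 and~5]{Klimek}. Countable unions of pluripolar sets are pluripolar. A pluripolar subset of $\C^n$ lies in $\{u=-\infty\}$ for some plurisubharmonic function $u\not\equiv-\infty$ on $\C^n$. Finally, if $K\subset\C^n$ is compact and not pluripolar and $B$ is a ball, there is $a>0$ such that the Bernstein--Walsh inequality
\begin{equation}\label{eq:BW}
\sup_B|P|\leq e^{ak}\sup_K|P|
\end{equation}
holds for all $k$ and all polynomials $P$ of degree at most $k$.

\begin{proposition}\label{prop:pluripolar}
Let $T$ be a positive $\ddc$-closed current of bidimension $(p,p)$ on a complex manifold of dimension $n$, where $1\leq p<n$. Then the set $\{x:\nu(T,x)>0\}$ is pluripolar.
\end{proposition}

\begin{proof}
Write $B_r$ for the ball of radius $r$ about $0\in\C^n$. We may assume that $T$ is defined near $\overline B_3$, and it suffices to show that the compact set
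\[
K=\{x\in\overline B_1:\nu(T,x)\geq c\}
\]
is pluripolar for each $c>0$. Suppose that it is not, so that~\eqref{eq:BW} holds with $B=B_3$.

Fix $k\geq1$ and a basis $P_1,\ldots,P_N$ of the polynomials of degree at most $k$, where $N=\binom{n+k}{n}$. Choose $x_1,\ldots,x_N\in K$ maximizing $|\det(P_i(x_j))|$. The maximum is positive, because no nonzero polynomial vanishes on $K$. Let $\ell_j$ be the polynomial of degree at most $k$ with $\ell_j(x_i)=\delta_{ij}$. Cramer's rule gives $|\ell_j|\leq1$ on $K$, and uniqueness of interpolation gives $\sum_j\ell_j=1$. Consider the plurisubharmonic function
\[
u=\frac1k\log\sum_{j=1}^N|\ell_j(z)|^2|z-x_j|^2.
\]
Since $\sum_j|\ell_j|^2\geq1/N$, it is smooth away from the points $x_j$. Near $x_j$ we have
\begin{equation}\label{eq:pole}
u\leq\frac1k\log|z-x_j|^2+O(1).
\end{equation}
On the shell $2\leq|z|\leq3$, inequality~\eqref{eq:BW} yields $N^{-1}\leq e^{ku}\leq16Ne^{2ak}$. Thus $|u|\leq b$ there, with $b$ independent of $k$.

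We modify $u$ on the shell and near its poles, using a regularized maximum that equals the usual one when the two arguments differ by more than $1$. The function $q=(b+2)(|z|^2-6)$ satisfies $q<u-2$ on $\partial B_2$ and $q>u+2$ on $\partial B_3$. On the shell, replace $u$ by the regularized maximum of $u$ and $q$. Next choose disjoint closed balls $\overline B(x_j,r)\subset B_2$ with $r<1$, and put
\[
v_j=\frac1{2k}\log(|z-x_j|^2+\delta^2)-m.
\]
Fix $m$ so large that $v_j<u-2$ on $\partial B(x_j,r)$ for all $j$ and all $0<\delta<r$. By~\eqref{eq:pole}, we can then fix $\delta$ so small that $v_j>u+2$ on $B(x_j,\delta)$. On $B(x_j,r)$, replace $u$ by the regularized maximum of $u$ and $v_j$.

The result is a smooth plurisubharmonic function $\psi$ on $B_3$ that equals $q$ near $\partial B_3$. On $B(x_j,\delta)$ it satisfies
\[
\ddc\psi=\ddc v_j\geq\frac1{2k}\,\frac{\delta^2}{(|z-x_j|^2+\delta^2)^2}\,\beta\geq\frac{\beta}{8k\delta^2}.
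\]
The form $(\ddc\psi)^p-(\ddc q)^p$ is $\ddc$ of a compactly supported form. Since $\ddc T=0$, we obtain
\[
\int_{B_3}T\wedge(\ddc q)^p=\int_{B_3}T\wedge(\ddc\psi)^p
\geq\sum_{j=1}^N\frac{\nu(T,x_j,\delta)}{(8k)^p}\geq\frac{c\,k^{n-p}}{8^p\,n!}.
\]
The left side is finite and independent of $k$. As $p<n$, this is a contradiction for large $k$.
\end{proof}

The next lemma is a variant of the Skoda--El Mir theorem. Its proof is the cutoff argument of Sibony~\cite{Sibony}, which we include because the sets involved need not be closed.

\begin{lemma}\label{lem:nonpolar}
Let $R$ be a closed positive current of bidimension $(1,1)$ on a compact Hermitian manifold $(M,\omega)$. There is a pluripolar Borel set $P$ such that
\[
R^\circ:=\mathbf 1_{M\setminus P}R
\]
is closed and has no mass on pluripolar Borel sets. If $\Gamma$ is a continuous form with $R\geq\Gamma$, then $R^\circ\geq\Gamma$.
\end{lemma}

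\begin{proof}
Let $\sigma=R\wedge\omega$. Taking the union of a maximizing sequence, we find a pluripolar Borel set $P$ of maximal $\sigma$-measure. Then $R^\circ$ has no mass on pluripolar Borel sets. The last assertion holds because $P$ has zero Lebesgue measure.

On a neighborhood of a small closed coordinate ball, choose a plurisubharmonic function $u<0$ whose polar set $Q=\{u=-\infty\}$ contains the part of $P$ in the ball. Since $\sigma(Q\setminus P)=0$, we have $R^\circ=\mathbf 1_{\{u>-\infty\}}R$ on the ball. Let $u_\delta<0$ be smooth plurisubharmonic functions decreasing to $u$ as $\delta\to0$, and put $v=e^{u_\delta/k}$.

Let $\varphi$ be a test $1$-form on the ball with support $L$, and let $\vartheta\geq0$ be a test function equal to $1$ on $L$. As $v$ is plurisubharmonic and $0<v\leq1$,
\[
2\int_L\dd v\wedge\dc v\wedge R\leq\int\vartheta\,\ddc(v^2)\wedge R=\int v^2\,\ddc\vartheta\wedge R\leq C,
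\]
uniformly in $k$ and $\delta$. Let $g$ be a smooth function on $\R$, equal to $0$ near $0$ and to $1$ near $1$. The Cauchy--Schwarz inequality gives
\[
\left|\int g(v)R\wedge\dd\varphi\right|=\left|\int g'(v)R\wedge\dd v\wedge\varphi\right|
\leq C'\left(\int_Lg'(v)^2\,\dd\sigma\right)^{1/2}.
\]
Let $\delta\to0$ and then $k\to\infty$. The function $v$ tends pointwise to $\mathbf 1_{\{u>-\infty\}}$, so dominated convergence yields $\int R^\circ\wedge\dd\varphi=0$.
\end{proof}

\section{Regularization in an Aeppli class}\label{sec:regularization}

In this section $(M,\omega)$ is a compact Hermitian manifold of dimension $n\geq2$. Let $T$ be a real $\ddc$-closed $(1,1)$-current with $T\geq\gamma$ for a smooth real $(1,1)$-form $\gamma$. In a chart, $T+C\beta$ is positive and $\ddc$-closed for large $C$, and we define $\nu(T,x)$ to be its Lelong number. Let $\|T\|$ be the mass measure of $T$, and put
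\[
\Theta(x,r)=r^{2-2n}\|T\|(B_\omega(x,r)).
\]
By Skoda's monotonicity in finitely many charts, $\Theta$ is bounded, and $\Theta(x,r)\to0$ as $r\to0$ whenever $\nu(T,x)=0$.

\begin{theorem}\label{thm:regularization}
There are smooth real forms $T_k\in[T]_A$ converging weakly to $T$, and uniformly bounded continuous functions $\lambda_k\geq0$, such that
\[
T_k\geq\gamma-\lambda_k\omega,
\]
and $\lambda_k(x)\to0$ at every point $x$ with $\nu(T,x)=0$.
\end{theorem}

We first construct the kernels. Let $\widehat M$ be the blowup of $M\times M$ along the diagonal, with exceptional divisor $\Delta$ and projections $p_1,p_2:\widehat M\to M$. Write $(x,y)$ for a point of $M\times M$. Up to permuting indices, a neighborhood of $\Delta$ is covered by finitely many relatively compact charts in which
\begin{equation}\label{eq:chart}
y-x=w_1(1,w_2,\ldots,w_n),\qquad\Delta=\{w_1=0\}.
\end{equation}
Both $(x,w)$ and $(y,w)$ are coordinate systems there. In particular, $p_1$ and $p_2$ are submersions.

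Choose finitely many charts $z_i$ of $M$ and a subordinate partition of unity $\vartheta_i$. On a small neighborhood of the diagonal, set
\[
\xi(x,y)=\sum_i\vartheta_i(x)\,(\dd_xz_i)^{-1}\bigl(z_i(y)-z_i(x)\bigr)\in T_xM,
\qquad\rho=|\xi|^2_{\omega(x)}.
\]
The map $\xi(x,\cdot)$ is holomorphic, vanishes at $x$, and has the identity as its differential at $x$. It plays the role of the inverse of the holomorphic exponential map in~\cite{Demailly-reg}. For some $\eps_0\in(0,1)$, the maps $\xi(x,\cdot)$ are uniformly bi-Lipschitz charts onto the balls of radius $2\eps_0$. Let $W\subset\widehat M$ be the compact neighborhood $\{\rho\leq\eps_0^2\}$ of $\Delta$.

In the charts~\eqref{eq:chart} we have $\rho=|w_1|^2e^h$ with $h$ smooth. Hence the forms
\[
\alpha=\ddc\log\rho,\qquad\tau=\rho\,\dd\log\rho\wedge\dc\log\rho,
\]
defined outside $\Delta$, extend smoothly across $\Delta$. The form $\alpha$ is closed, and $\tau$ is semipositive of rank one. The set $W\cap p_1^{-1}(x)$ is the blowup at the origin of a ball with coordinate $\zeta=\xi(x,\cdot)$. On it, $\alpha$ is the pullback of the Fubini--Study form of $\PP(T_xM)$, and $\tau$ is positive in the radial direction, including along $\Delta$. Thus $\alpha+\tau$ is positive definite on the fibers of $p_1$ in $W$.

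Fix a smooth function $\chi$ on $[0,\infty)$ such that
\begin{equation}\label{eq:chi}
\chi(0)=1,\qquad\chi=0\ \text{on }[1,\infty),\qquad0\leq\chi\leq-\chi'.
\end{equation}
For example, multiply $e^{-s}$ by a nonincreasing cutoff function. For $0<\eps<\eps_0$, put
\[
\chi_\eps=\chi(\rho/\eps^2),\qquad\kappa_\eps=-\eps^{-2}\chi'(\rho/\eps^2),\qquad
u_\eps=\int_{\rho/\eps^2}^\infty\chi(s)\frac{\dd s}s,
\]
and extend these functions by zero outside $W$. The function $u_\eps+\log\rho$ is smooth near $\Delta$, so the Poincar\'e--Lelong formula gives
\begin{equation}\label{eq:kernel}
K_\eps:=\bigl([\Delta]+\ddc u_\eps\bigr)\wedge\alpha^{n-1}
=\kappa_\eps\,\tau\wedge\alpha^{n-1}-\chi_\eps\,\alpha^n.
\end{equation}
This is a smooth closed real $(n,n)$-form on $\widehat M$. The operator
\[
P_\eps U=p_{1*}(K_\eps\wedge p_2^*U)
\]
is therefore defined on all currents, preserves bidegrees, and commutes with $\partial$ and $\dbar$.

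\begin{lemma}\label{lem:convergence}
As $\eps\to0$, we have $P_\eps\gamma\to\gamma$ uniformly and $P_\eps T\to T$ weakly. Moreover, $[P_\eps T]_A=[T]_A$.
\end{lemma}

\begin{proof}
On $\Delta$ we have $p_1=p_2$, and $\alpha^{n-1}$ has integral $1$ on each fiber of $\Delta\to M$. So for a smooth form $U$,
\[
P_\eps U-U=p_{1*}\bigl(\ddc u_\eps\wedge\alpha^{n-1}\wedge p_2^*U\bigr).
\]
In the coordinates $(x,w)$, the function $u_\eps$ is supported in $|w_1|\leq C\eps$ and satisfies $0\leq u_\eps\leq|\log\rho|$. If $D$ is a first derivative in $x$, then
\[
Du_\eps=-\chi(\rho/\eps^2)Dh,\qquad D(\rho/\eps^2)=(\rho/\eps^2)Dh.
\]
Hence each $x$-derivative of $u_\eps$ of positive order is bounded independently of $\eps$. It follows that $u_\eps$ and all its $x$-derivatives tend to zero in $L^1(\dd w)$, uniformly in $x$. A partition of unity and integration by parts in $w$ now show that $P_\eps U\to U$ in $C^\infty$.

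The same argument in the coordinates $(y,w)$ applies to the transpose $P_\eps^tU=p_{2*}(K_\eps\wedge p_1^*U)$. This gives $P_\eps T\to T$. It also shows that $p_{2*}(u_\eps\alpha^{n-1}\wedge p_1^*U)$ is smooth. If $U$ is a smooth closed $(n-1,n-1)$-form, then $P_\eps^tU-U$ is $\ddc$ of this smooth form. Thus $P_\eps T-T$ annihilates $U$, which proves the last assertion.
\end{proof}

The kernel $K_\eps$ need not be positive. The next lemma is the main estimate, and it is where the inequality $\chi\leq-\chi'$ is used.

\begin{lemma}\label{lem:estimate}
Put $S=T-\gamma\geq0$. The coefficients of $P_\eps S$ lie in $L^q$ for every $q<\infty$. There is a constant $C$, independent of $\eps$, such that for almost every $x$,
\[
(P_\eps S)(x)\geq-C\bigl(\Theta(x,C\eps)+\eps^2\bigr)\,\omega(x).
\]
\end{lemma}

\begin{proof}
The coordinates $(y,w)$ show that $p_2^*S$ has no mass on $\Delta$. Regard $K_\eps$ as a form on the complement of the diagonal in $M\times M$. There $\dd w_1$ is bounded, and $\dd w_j=O(|x-y|^{-1})$ for $j\geq2$. So for fixed $\eps$ the coefficients of $K_\eps$ are $O(|x-y|^{2-2n})$. By Fubini's theorem, $P_\eps S$ is the integrable form
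\begin{equation}\label{eq:integral}
(P_\eps S)(x)=\int_{y\neq x}K_\eps(x,y)\wedge S(y),
\end{equation}
and the integral converges absolutely for almost every $x$. Let $1<q<\infty$. Since $\|S\|(B_\omega(x,r))\leq Cr^{2n-2}$, the measures $\dist(x,\cdot)^{2-2n+1/q}\|S\|$ have uniformly bounded mass. H\"older's inequality for these measures gives
\[
|P_\eps S|^q(x)\leq C_{\eps,q}\int_M\dist(x,y)^{1-2n+1/q}\,\dd\|S\|(y).
\]
The right side is integrable in $x$, which proves the first assertion.

For the lower bound, fix a point $x$ where~\eqref{eq:integral} converges absolutely, a unit vector $v\in T_xM$, and a point $y$ with $0<\rho(x,y)<\eps^2$. We view real $(1,1)$-forms as Hermitian forms on
\[
V=\C v\oplus T_yM\subset T_{(x,y)}\widehat M.
\]
Choose a basis $e_1,\ldots,e_n$ of $T_yM$, orthonormal for $\alpha+\tau$, with $e_1$ in the kernel of $\alpha|_{T_yM}$ and $e_2,\ldots,e_n$ in the kernel of $\tau$. Since $W$ is compact, these vectors are uniformly bounded for a fixed metric on $\widehat M$. Since $p_1$ is a submersion, $v$ has a lift $e\in V$ that is uniformly bounded for the same metric. Then
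\[
e_0=e-\tau(e,e_1)e_1-\sum_{j\geq2}\alpha(e,e_j)e_j
\]
is another bounded lift of $v$. In the basis $e_0,\ldots,e_n$,
\[
\tau=\begin{pmatrix}0&0&0\\0&1&0\\0&0&0\end{pmatrix},\qquad
\alpha=\begin{pmatrix}a&b&0\\\bar b&0&0\\0&0&I_{n-1}\end{pmatrix},
\]
where $a$ and $b$ are bounded independently of $x$, $y$, $v$ and $\eps$.

Let $e^0,\ldots,e^n$ be the dual basis, and let $\mathrm{vol}=\prod_{j=0}^n(\ii\,e^j\wedge\bar e^j)$. For a semipositive Hermitian form $t=(t_{jk})$ on $V$, put $t'=\sum_{j\geq2}t_{jj}$. Computing cofactors, we find
\begin{align*}
\tau\wedge\alpha^{n-1}\wedge t&=(n-1)!\,(t_{00}+at')\,\mathrm{vol},\\
\alpha^n\wedge t&=n!\,\bigl(at_{11}-2\Rea(\bar b\,t_{01})-|b|^2t'\bigr)\,\mathrm{vol}.
\end{align*}
Semipositivity gives $2n|b\,t_{01}|\leq t_{00}+n^2|b|^2t_{11}$. By~\eqref{eq:chi}, we have $0\leq\chi_\eps\leq1$ and $\chi_\eps\leq\kappa_\eps\leq C\eps^{-2}$. Therefore
\begin{equation}\label{eq:pointwise}
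\frac{K_\eps\wedge t}{(n-1)!\,\mathrm{vol}}
\geq(\kappa_\eps-\chi_\eps)t_{00}-C\chi_\eps t_{11}-C\kappa_\eps t'
\geq-C'\bigl(t_{11}+\eps^{-2}t'\bigr).
\end{equation}
On the subspace $T_yM$, the coefficients of the top-degree forms $t\wedge\alpha^{n-1}$ and $t\wedge\tau\wedge\alpha^{n-2}$ are $(n-1)!\,t_{11}$ and $(n-2)!\,t'$.

Write $S$ as a bounded semipositive Borel form times a positive measure, and take for $t$ the pullback of this form by $p_2$. The fiber integral~\eqref{eq:integral} can be evaluated on $v$ by contracting with any lift of $v$, in particular with $e_0$. In the coordinate $\zeta=\xi(x,\cdot)$, inequality~\eqref{eq:pointwise} thus yields
\begin{equation}\label{eq:fiber}
(P_\eps S)(x)(v,v)\geq-C\int_{0<|\zeta|<\eps}S\wedge\bigl(\alpha^{n-1}+\eps^{-2}\tau\wedge\alpha^{n-2}\bigr),
\end{equation}
where now $\alpha=\ddc\log|\zeta|^2\geq0$.

Put $\beta=\ddc|\zeta|^2=\tau+|\zeta|^2\alpha$. For a constant $C_0$ independent of $x$, we have $S\leq T':=T+C_0\beta$ on this chart. The current $T'$ is positive and $\ddc$-closed. By~\eqref{eq:jensen}, the first term of the integral in~\eqref{eq:fiber} is at most $\nu(T',0,\eps)$. For the second term, we use $\tau\wedge\alpha^{n-2}\leq|\zeta|^{4-2n}\beta^{n-1}$ on dyadic shells. It is at most
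\[
\eps^{-2}\sum_{j\geq0}(2^{-j-1}\eps)^{4-2n}(2^{-j}\eps)^{2n-2}\,\nu(T',0,2^{-j}\eps)\leq C\nu(T',0,\eps).
\]
Finally, $\nu(T',0,\eps)\leq C(\Theta(x,C\eps)+\eps^2)$, because the charts are uniformly bi-Lipschitz.
\end{proof}

It remains to pass from $L^q$ forms to smooth ones.

\begin{lemma}\label{lem:smoothing}
Let $U$ be a real $\ddc$-closed $(1,1)$-current with coefficients in $L^q$, where $2n<q<\infty$. Suppose that $U\geq\gamma'$ for a continuous form $\gamma'$. Then there are smooth real forms $U_\delta\in[U]_A$ and constants $c_\delta\to0$ such that $U_\delta\to U$ in $L^q$ and $U_\delta\geq\gamma'-c_\delta\omega$.
\end{lemma}

\begin{proof}
The Aeppli Laplacian
\[
\square=\partial\partial^*+\dbar\dbar^*+\partial\dbar(\partial\dbar)^*+\partial\dbar^*\dbar\partial^*+\dbar\partial^*\partial\dbar^*+(\partial\dbar)^*\partial\dbar
\]
is self-adjoint and elliptic of order four~\cite{Schweitzer}. By elliptic regularity, $U=H+\square G$, where $H$ is smooth and $\ddc$-closed and $G\in W^{4,q}$. Hence
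\[
U=H+\partial a+\dbar b+(\partial\dbar)^*G',\qquad a,b\in W^{1,q},\quad G'\in W^{2,q}.
\]
The last term lies in $L^2$ and is $\partial\dbar$-closed. It is thus orthogonal to $(\partial\dbar)^*W^{2,2}$, and so it vanishes. Taking real parts and renaming, we get
\[
U=H+\partial\bar b+\dbar b,
\]
where $H$ is smooth and real, and the $(1,0)$-form $b\in W^{1,q}$ is continuous.

Denote by $(\cdot)_{i,\delta}$ the convolution with a standard mollifier in the chart $z_i$. Set $b_\delta=\sum_i\vartheta_ib_{i,\delta}$ and $U_\delta=H+\partial\bar b_\delta+\dbar b_\delta$. Since $\sum_i\dbar\vartheta_i=0$,
\[
U_\delta=\sum_i\vartheta_iU_{i,\delta}+\sum_i\vartheta_i(H-H_{i,\delta})+2\Rea\sum_i\dbar\vartheta_i\wedge(b_{i,\delta}-b).
\]
The last two sums tend to zero uniformly. The first tends to $U$ in $L^q$ and dominates $\sum_i\vartheta_i\gamma'_{i,\delta}$, which tends uniformly to $\gamma'$.
\end{proof}

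\begin{proof}[Proof of Theorem~\ref{thm:regularization}]
The continuous function
\[
\widetilde\Theta_r(x)=r^{2-2n}\int_M\max\{0,\,2-\dist(x,y)/r\}\,\dd\|T\|(y)
\]
lies between $\Theta(x,r)$ and $2^{2n-1}\Theta(x,2r)$. By Lemmas~\ref{lem:convergence} and~\ref{lem:estimate}, the current $P_\eps T=P_\eps S+P_\eps\gamma$ belongs to $[T]_A$, has coefficients in every $L^q$ with $q<\infty$, and satisfies
\[
P_\eps T\geq\gamma-\bigl(C\widetilde\Theta_{C\eps}+c'_\eps\bigr)\omega
\]
with positive constants $c'_\eps\to0$. Take a sequence $\eps_k\to0$. Lemma~\ref{lem:smoothing} gives smooth forms $T_k\in[T]_A$ with $\|T_k-P_{\eps_k}T\|_{L^1}\leq1/k$ and $T_k\geq\gamma-\lambda_k\omega$, where
\[
\lambda_k=C\widetilde\Theta_{C\eps_k}+c'_{\eps_k}+1/k.
\]
These forms and functions have the required properties.
\end{proof}

\section{An intersection inequality}\label{sec:inequality}

We keep the compact Hermitian manifold $(M,\omega)$.

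\begin{proposition}\label{prop:inequality}
Let $T$ be a real $\ddc$-closed $(1,1)$-current with $T\geq\gamma$, where $\gamma$ is smooth. Let $R$ be a closed positive $(n-1,n-1)$-current with no mass on pluripolar Borel sets. If $\Gamma$ is a continuous form with $0\leq\Gamma\leq R$, then
\[
[T]_A\cdot[R]_{BC}\geq\int_MT\wedge\Gamma+\int_M\gamma\wedge(R-\Gamma).
\]
\end{proposition}

\begin{proof}
Take $T_k$ and $\lambda_k$ from Theorem~\ref{thm:regularization}. Since $0\leq R-\Gamma\leq R$,
\[
[T]_A\cdot[R]_{BC}=\int_MT_k\wedge R
\geq\int_MT_k\wedge\Gamma+\int_M\gamma\wedge(R-\Gamma)-\int_M\lambda_k\,\omega\wedge R.
\]
The forms $T_k$ are uniformly bounded below and converge weakly, so their masses are bounded. The first integral on the right therefore tends to $\int_MT\wedge\Gamma$. By Proposition~\ref{prop:pluripolar}, applied locally to $T+C\beta$, the functions $\lambda_k$ tend to zero outside a pluripolar Borel set. The last integral tends to zero by dominated convergence.
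\end{proof}

Applying this to $R^\circ$ with $\gamma=0$, and using Lemma~\ref{lem:nonpolar}, we obtain~\eqref{eq:intro}. The following case is the one needed for Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:vanishing}
Let $R$ be any closed positive $(n-1,n-1)$-current on $M$, and let $\Gamma$ be a continuous form with $0\leq\Gamma\leq R$. Then $T\wedge\Gamma=0$ for every positive $(1,1)$-current $T$ with $[T]_A=0$.
\end{corollary}

\begin{proof}
By~\eqref{eq:intro}, the positive measure $T\wedge\Gamma$ has total mass at most zero.
\end{proof}

\section{Lifting currents to a resolution}\label{sec:lifting}

Let $X$ be an irreducible compact reduced space of dimension $n\geq2$. By Hironaka's theorem, in the form of~\cite{BM}, there is a resolution $\pi:M\to X$ that is a finite composition of blowups with centers over $X_{\sing}$. Let $E$ be a combination, with positive integer coefficients, of the total transforms of the successive exceptional divisors. If each coefficient is large enough compared with the later ones, then $\OO_M(-E)$ is $\pi$-ample. The map $\pi$ is a local isomorphism outside $\Supp E$, so
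\[
\Supp E=\pi^{-1}(X_{\sing}).
\]
We identify $M\setminus\Supp E$ with $X_{\reg}$.

By relative ampleness and compactness, there are a Hermitian metric $h$ on $\OO_M(E)$ and a constant $C>0$ such that
\[
\omega_M=C\pi^*\omega_X-c_1(\OO_M(E),h)
\]
is a Hermitian form on $M$. If $s_E$ is the canonical section and $\psi=\log|s_E|_h^2$, then $\omega_M=C\omega_X+\ddc\psi$ on $X_{\reg}$.

\begin{lemma}\label{lem:lift}
Let $R$ be a closed positive $(n-1,n-1)$-current on $X_{\reg}$ satisfying~\eqref{eq:finite}. Then $R$ extends by zero to a closed positive current $\widetilde R$ on $M$.
\end{lemma}

\begin{proof}
Let $g_k$ be a smooth convex function with $g_k'=0$ on $(-\infty,-k-1]$ and $g_k'=1$ on $[-k,\infty)$. On $X_{\reg}$,
\[
C\omega_X+\ddc g_k(\psi)\geq C\omega_X+g_k'(\psi)\,\ddc\psi\geq g_k'(\psi)\,\omega_M.
\]
The form $\dc g_k(\psi)$ has compact support in $X_{\reg}$, and $R$ is closed. Hence
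\[
\int_{\{\psi>-k\}}R\wedge\omega_M\leq C\int_{X_{\reg}}R\wedge\omega_X.
\]
Letting $k\to\infty$, we see that $R$ has finite mass on $M$. Theorem~\ref{thm:extension} applies.
\end{proof}

The next lemma is the concluding argument of Fu--Xia~\cite[Sections~6 and~7]{FuXia}, with a finite map in place of the normalization.

\begin{lemma}\label{lem:exceptional}
Let $M$ be a compact connected manifold of dimension $n$. Let $f:M\to X$ be the composition of a projective bimeromorphic morphism $\mu:M\to Z$ onto a normal space and a finite surjection $Z\to X$. If $T$ is a positive $(1,1)$-current with
\[
[T]_A=0,\qquad T\wedge f^*\omega_X^{n-1}=0,
\]
then $T=0$.
\end{lemma}

\begin{proof}
The form $f^*\omega_X$ is positive definite outside a nowhere dense analytic set, so $T$ is supported on that set. By Theorem~\ref{thm:AB}(1), $T=\sum_ja_j[E_j]$ with distinct prime divisors $E_j$, where we keep only the terms with $a_j>0$. Then $\int_{E_j}f^*\omega_X^{n-1}=0$ for each $j$. This forces $f|_{E_j}$ to have generic rank at most $n-2$, so
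\[
\dim\mu(E_j)=\dim f(E_j)\leq n-2.
\]
By Proposition~\ref{prop:FX}, the sum is empty.
\end{proof}

The lemma applies to $f=\pi$. Indeed, $\pi$ factors through the normalization of $X$, and $\OO_M(-E)$ is also relatively ample over the normalization.

\section{Proof of the characterization theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (1) and (2) are equivalent by Theorem~\ref{thm:AB}(2), and (3) implies (4).

Assume (2). Let $\pi:M\to X$ be a resolution with a balanced metric $\omega$. After scaling, $\omega\geq\pi^*\omega_X$. The current $\pi_*\omega^{n-1}$ is closed and positive and dominates $\omega_X^{n-1}$. This gives (3).

It remains to prove that (4) implies (2). Let $R$ and $A$ be as in (4). If $X_i$ is an irreducible component of $X$, then the restriction of $R$ to $X_i\cap X_{\reg}$ extends by zero to a closed positive current on $(X_i)_{\reg}$, by Theorem~\ref{thm:extension}. The extension has finite mass and satisfies the same local lower bounds. A disjoint union of resolutions of the $X_i$ is a resolution of $X$. We may therefore assume that $X$ is irreducible, and that $R$ is given on $X_{\reg}$ and satisfies~\eqref{eq:finite}.

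A partition of unity on $X\setminus A$ produces a continuous function $\varphi>0$ on $X\setminus A$ with $R\geq\varphi\,\omega_X^{n-1}$ on $X_{\reg}\setminus A$. If $A$ is not empty, we replace $\varphi$ by $\min\{\varphi,\dist(\cdot,A)\}$, for any distance defining the topology of $X$. Then $\varphi$ extends continuously by zero on $A$.

Let $\pi:M\to X$ be the resolution of Section~\ref{sec:lifting}. The current $\widetilde R$ of Lemma~\ref{lem:lift} satisfies
\[
\widetilde R\geq\Gamma:=(\varphi\circ\pi)\,\pi^*\omega_X^{n-1}
\]
on all of $M$, since $\Supp E$ has zero Lebesgue measure. Let $T$ be a positive $(1,1)$-current on $M$ with $[T]_A=0$. Corollary~\ref{cor:vanishing} gives $T\wedge\Gamma=0$. Hence the measure
\[
\sigma=\pi_*\bigl(T\wedge\pi^*\omega_X^{n-1}\bigr)
\]
is concentrated on $A$.

Let $j:U\hookrightarrow V\subset\C^N$ be a local closed embedding of $X$. The map $j\circ\pi:\pi^{-1}(U)\to V$ is proper, so $(j\circ\pi)_*T$ is a positive $\ddc$-closed current of bidimension $(n-1,n-1)$ on $V$. Its trace measure is locally comparable with $j_*\sigma$. As noted after~\eqref{eq:jensen}, such a current has no mass on a set of zero $\HH^{2n-2}$-measure. Thus $\sigma(A)=0$, and so
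\[
T\wedge\pi^*\omega_X^{n-1}=0.
\]
Lemma~\ref{lem:exceptional} gives $T=0$. By Theorem~\ref{thm:michelsohn}, the manifold $M$ is balanced.
\end{proof}

\section{Dominant maps, isolated singularities, and smoothing}\label{sec:consequences}

\begin{proof}[Proof of Corollary~\ref{cor:maps}]
Membership in $\Bclass$ is a bimeromorphic invariant by Theorem~\ref{thm:AB}(2). We may thus assume that $X$ and $Y$ are manifolds, of dimensions $m\geq n$, and that $f$ is holomorphic and surjective.

Let $\omega$ be a balanced metric on $X$, and choose a Hermitian form $\omega_Y$ with $f^*\omega_Y\leq\omega$. The current $R=f_*\omega^{m-1}$ is closed and positive of bidimension $(1,1)$. By Lelong's lower bound for the volume of an analytic set in a ball, there is $c>0$ such that $\int_{f^{-1}(y)}\omega^{m-n}\geq c$ for all regular values $y$. For every smooth semipositive $(1,1)$-form $\theta$ on $Y$, Fubini's theorem gives
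\[
\int_YR\wedge\theta\geq\int_Xf^*(\theta\wedge\omega_Y^{n-1})\wedge\omega^{m-n}\geq c\int_Y\theta\wedge\omega_Y^{n-1}.
\]
So $R$ is a balanced current, and $Y$ is balanced by Theorem~\ref{thm:main}.

Conversely, suppose that $m=n$ and that $\omega_Y$ is a balanced metric. Let $X\to Z\to Y$ be the Stein factorization, and replace $X$ by a projective resolution of the normal space $Z$. The form $f^*\omega_Y^{n-1}$ is smooth, closed and semipositive. Hence $T\wedge f^*\omega_Y^{n-1}=0$ whenever $T\geq0$ and $[T]_A=0$. Lemma~\ref{lem:exceptional} and Theorem~\ref{thm:michelsohn} show that $X$ is balanced.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:isolated}]
If $X\in\Bclass$, then $X\setminus F$ is an open subset of a balanced resolution. Conversely, let $\omega$ be a balanced metric on $X\setminus F$. Theorem~\ref{thm:extension}, applied in local embeddings at the points of $F$, shows that $\omega^{n-1}$ extends by zero to a closed positive current on $X$. Condition (4) of Theorem~\ref{thm:main} holds with $A=F$.
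\end{proof}

On a manifold, Theorem~\ref{thm:main} can be made more precise. For any balanced current $R$, the following theorem applies to $R^\circ$.

\begin{theorem}\label{thm:approximation}
Let $M$ be a compact balanced manifold of dimension $n$, and let $R$ be a closed positive $(n-1,n-1)$-current with no mass on pluripolar Borel sets. Then $R$ is the weak limit of a sequence $\omega_k^{n-1}$, where the $\omega_k$ are balanced metrics. If $R$ is a balanced current, one can take $\omega_k^{n-1}\in[R]_{BC}$.
\end{theorem}

\begin{proof}
Let $\mathcal C$ be the convex cone of smooth closed strictly positive $(n-1,n-1)$-forms, and fix $\Omega_0\in\mathcal C$. Suppose that $R$ is not in the weak closure of $\mathcal C$. By the Hahn--Banach theorem, there is a smooth real $(1,1)$-form $\theta$ with
\[
\int_M\theta\wedge R<0,\qquad\int_M\theta\wedge\Omega\geq0\quad\text{for all }\Omega\in\mathcal C.
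\]
The functional $\Omega\mapsto\int_M\theta\wedge\Omega$ on smooth closed real forms is then nonnegative on the semipositive ones. Every smooth real $(n-1,n-1)$-form is dominated by a multiple of $\Omega_0$. So the extension theorem of M.~Riesz extends this functional to a positive $(1,1)$-current $S$. The current $T=S-\theta$ satisfies $[T]_A=0$ and $T\geq-\theta$. Proposition~\ref{prop:inequality} with $\Gamma=0$ gives $0\geq-\int_M\theta\wedge R$, a contradiction. Thus $R$ is in the closure of $\mathcal C$. It is the limit of a sequence, since the mass is weakly continuous on positive currents and the weak topology is metrizable on sets of bounded mass.

If $R$ is a balanced current, choose $\delta>0$ with $R\geq\delta\Omega_0$, and take $\Omega_k\in\mathcal C$ converging to $R-\delta\Omega_0$. By duality, the classes $[R-\delta\Omega_0-\Omega_k]_{BC}$ tend to zero. They therefore have smooth representatives $H_k$ that tend to zero uniformly. For large $k$, the forms $\Omega_k+\delta\Omega_0+H_k$ lie in $\mathcal C$ and in $[R]_{BC}$, and they converge to $R$.
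\end{proof}

The assumption on pluripolar sets cannot be omitted. If $C$ is a $(-1)$-curve on a compact K\"ahler surface $(M,\omega)$, then $\omega+m[C]$ is a balanced current whose class has negative degree on $C$ for large $m$.

\section{The hypotheses are sharp}\label{sec:sharp}

The first example below shows that the condition $\HH^{2n-2}(A)=0$ in Theorem~\ref{thm:main} cannot be weakened to $\HH^{2n-2}(A)<\infty$, even for smooth forms on manifolds. The second shows that the mass condition~\eqref{eq:finite} cannot be dropped once the singular locus contains a curve.

\begin{proposition}\label{prop:examples}
Let $n\geq3$.
\begin{enumerate}
\item There is a compact non-balanced manifold $M$ of dimension $n$ with a smooth closed semipositive $(n-1,n-1)$-form that is strictly positive outside a smooth hypersurface.
\item There is a compact normal space $X\notin\Bclass$ of dimension $n$ such that $X_{\sing}$ is an elliptic curve and $X_{\reg}$ is balanced.
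\end{enumerate}
\end{proposition}

\begin{proof}
Put $m=n-1\geq2$. Let $B$ be the blowup of $\PP^m$ at a point $o$, with exceptional divisor $D$, and let $L=\OO_B(D)$. Denote by $L^\times$ the complement of the zero section. Its quotient by $v\mapsto2v$ is a compact manifold $M$, and the projection
\[
q:M\longrightarrow B
\]
is a principal bundle whose fiber is the elliptic curve $C=\C^*/\langle2\rangle$. Let $H=q^{-1}(D)$. For any Hermitian metric on $L$, the map $v\mapsto v/|v|$ defines a nowhere vanishing smooth section of $q^*L=\OO_M(H)$. Hence the current $[H]$ is $\dd$-exact, and $M$ is not balanced.

Choose affine coordinates $z$ on $\PP^m$ centered at $o$. Choose a smooth function $G$ on $\R$ with $G'>0$ and $G''>0$ such that
\[
G(t)=\exp(-e^{-t})\quad\text{for }t\ll0,\qquad G'(t)=\frac{e^t}{1+e^t}\quad\text{for }t\geq0.
\]
The form $\ddc G(\log|z|^2)$ equals the Fubini--Study form for $|z|\geq1$. It thus defines a smooth closed form on $\PP^m$ that is positive outside $o$ and vanishes to infinite order at $o$. Its pullback $\eta$ to $M$ vanishes to infinite order along $H$.

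Let $s_D$ be the canonical section of $L$. The function $w=v/s_D$ identifies $M\setminus H$ with $(\PP^m\setminus\{o\})\times C$. Put $\omega_C=\ii\,|w|^{-2}\dd w\wedge\dd\bar w$. Then $\eta+\omega_C$ is a K\"ahler form on $M\setminus H$. The coefficients of $\omega_C$ and their derivatives grow at most like negative powers of the distance to $H$. Since $n\geq3$, the form
\[
(\eta+\omega_C)^{n-1}=\eta^{n-1}+(n-1)\,\eta^{n-2}\wedge\omega_C
\]
extends by zero to a smooth closed form on $M$. This proves (1).

For (2), let $B'\to B$ be the weighted blowup of a point with weights $(1,\ldots,1,2)$. The variety $B'$ is normal and projective, and it has exactly one singular point, of type $\C^m/\{\pm1\}$. Put
\[
X=B'\times_BM.
\]
This is a locally trivial bundle over $B'$ with fiber $C$. So $X$ is normal and $X_{\sing}\simeq C$. As $X$ is bimeromorphic to $M$, Theorem~\ref{thm:AB}(2) shows that $X\notin\Bclass$.

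We construct a balanced metric on $X_{\reg}$ by the usual ansatz for torus bundles; compare~\cite{GP}. Keep the letters $L$ and $q$ for the line bundle and the projection over $B'$. Let $\omega_0$ be the restriction of a Fubini--Study form to the connected noncompact manifold $B'_{\reg}$. On such a manifold, the Laplacian of a real-analytic metric is surjective on smooth functions, by Malgrange~\cite{Malgrange}. After a conformal change, we therefore obtain a Hermitian metric $h$ on $L|_{B'_{\reg}}$ with
\[
c_1(L,h)\wedge\omega_0^{m-1}=0.
\]
Put $t=\log|v|_h^2$. The forms $\dd t$ and $\dc t$ descend to $X_{\reg}$, and $\ddc t=-q^*c_1(L,h)$. The Hermitian form $\omega=q^*\omega_0+\dd t\wedge\dc t$ satisfies
\[
\dd\omega^{n-1}=m\,\dd t\wedge q^*\bigl(c_1(L,h)\wedge\omega_0^{m-1}\bigr)=0.\qedhere
\]
\end{proof}

\begin{remark}
The first example displays the only possible obstruction along a hypersurface. Suppose that a compact manifold $M$ has a closed positive $(n-1,n-1)$-current that is strictly positive outside a hypersurface $H$. By Corollary~\ref{cor:vanishing}, every positive $(1,1)$-current with zero Aeppli class is supported on $H$. Theorems~\ref{thm:michelsohn} and~\ref{thm:AB}(1) then show that $M$ is balanced if and only if no nonzero effective real divisor supported on $H$ has zero Aeppli class.
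\end{remark}

\end{document}
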